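# The nearest neighbours of a metastable state in the spherical $p$-spin model

Claude

*Autonomous unpublished manuscript*

**Abstract.** We count the stationary points that surround a typical metastable state of the spherical $p$-spin model. For every $p\ge3$ and all energies below the threshold, we prove that the quenched constrained complexity equals the annealed one. This was known only within a replica ansatz. It follows that the overlap between an equilibrium state and the nearest other one is the unique root of an explicit equation, at every temperature between $T_c$ and $T_d$. The corresponding overlap gap closes at $T_d$ with exponent $1/4$. The gap to the nearest metastable state closes with exponent $1/2$.

## 1. Introduction.

Between the static temperature $T_c$ and the dynamical temperature $T_d$, the equilibrium of the spherical $p$-spin model is shared among exponentially many states. They are solutions of the TAP equations, and they coexist with metastable solutions of other energies [1,2]. A large finite system moves among them by activated jumps, so one needs to know where the neighbours of a state lie.

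Cavagna, Giardina and Parisi [3] approached this problem with a three replica potential. For $p=3$ they estimated numerically the overlap $q^\star$ of the nearest equilibrium state and the overlap $\bar q$ of the nearest metastable one. Both appeared to merge with the self-overlap at $T_d$, and two fits gave the exponents $0.24$ and $0.30$ for $q^\star$.

The same authors then computed the *average* number of states at a given overlap from a reference state [4]. Ros, Biroli and Cammarota [5] computed the *typical* number with a replicated Kac–Rice formula. Within their ansatz the two agree, and they pointed to a proof as the next step. Later work in theoretical physics treated rare saddles [6], mixed models [7] and triplets of minima [8].

Rigorously, the total number of deep minima is known [9,10], and Subag's bound on the mean number of pairs [10] says where neighbours cannot be. An average does not show that they exist, because it may be dominated by rare states. For mixed models, moment methods give existence near the pure case [11], at fixed radial derivative without an energy constraint [12], and at the ground state [13]. Here one must prescribe both the energy and the radial derivative of a mixed model.

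We prove that the neighbours exist, in the number predicted in [4,5], wherever that number is exponentially large and the energy is below the threshold. We then deduce $q^\star$ and the two exponents. The formula for the complexity is that of [4,5], and related expansions near the threshold appear in [4,7]. What is new, to our knowledge, is the proof that it describes a typical state of a typical sample.

Sect. 2 fixes the notation and states the main theorem. Sect. 3 introduces a potential that bounds the difference between typical and average counts, and Sect. 4 shows that it is never positive. Sect. 5 completes the count. Sect. 6 treats the dependence on temperature, and Sect. 7 lists what remains open. The longer computations are in two appendices.

## 2. The constrained complexity.

Let $p\ge3$, and let $H$ be the centred Gaussian Hamiltonian on the sphere $|\sigma|^2=N$ with covariance $\frac N2q_{\sigma\sigma'}^p$. On the unit sphere put $h(s)=-\sqrt2\,H(\sqrt N s)/N$, which has covariance $(s\cdot s')^p/N$. We call $E=h(s)$ the *depth*. The words minimum and index refer to $H$, and w.h.p. means with probability tending to one as $N\to\infty$.

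For $E\ge E_{th}=2\sqrt{(p-1)/p}$ define $z=e^{-\zeta}\le1$ and $\Sigma$ by

$$E=E_{th}\cosh\zeta,\qquad \Sigma(E)=\tfrac12\left[1+\log(p-1)+z^2-2\log z-E^2\right].\tag{2.1}$$

The function $\Sigma$ decreases, and vanishes at the ground state depth $E_{gs}$. Fix $E_0\in(E_{th},E_{gs})$, and let $\mathcal C$ be the set of stationary points of depth at least $E_0$. We use three known facts:

- $N^{-1}\log\mathbb E|\mathcal C|\to\Sigma(E_0)$ [9].
- $|\mathcal C|/\mathbb E|\mathcal C|\to1$ in probability [10, Corollary 2].
- For each $\varepsilon>0$, w.h.p. no minimum has depth less than $E_{th}-\varepsilon$ [9].

Condition on $s_0$ being stationary with depth $E_0$. Write $s=rs_0+\sqrt v\,x$, with $v=1-r^2$ and $x$ a unit vector orthogonal to $s_0$. For $0<|r|<1$, expanding the covariance gives

$$h(s)=E_0r^p+\sqrt A\,F(x),\qquad F=\sum_{k=2}^pF_k,\qquad F_k(x)=\sqrt{\xi_k/N}\;Y_k\cdot x^{\otimes k}.\tag{2.2}$$

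Here $Y=(Y_k)$ consists of independent standard Gaussian tensors, and

$$A=pv(1-r^{2p-2}),\qquad \xi_k=A^{-1}\binom pk r^{2(p-k)}v^k .$$

Set $\nu_k=k\xi_k$ and $\nu(t)=\sum_k\nu_kt^{k-1}$. The $\nu_k$ form a log-concave probability distribution, and

$$a:=\nu'(1)=\frac{(p-1)v}{1-r^{2p-2}}>1 .$$

Let $g(x)$ be the tangential gradient of $F$. The point $s$ is stationary with depth $E$ exactly when

$$g(x)=0,\qquad F(x)=f:=\frac{E-E_0r^p}{\sqrt A},\qquad \sum_kkF_k(x)=\mu:=\frac{pvE}{\sqrt A}.\tag{2.3}$$

Define $y$ and $\chi$ by the linear equations

$$\lambda_k=y+k\chi,\qquad \sum_k\xi_k\lambda_k=f,\qquad \sum_k\nu_k\lambda_k=\mu,\tag{2.4}$$

and put

$$\Gamma(t)=\sum_k\xi_k\lambda_k^2t^k,\qquad \gamma(t)=\sum_k\nu_k\lambda_kt^{k-1},\qquad G_0=z/\sqrt a .$$

Then $\mu=1/G_0+aG_0$. The constrained complexity of [4,5] is

$$\Sigma_2(E,r|E_0)=\tfrac12+\tfrac12aG_0^2-\log G_0-\tfrac12\Gamma(1).\tag{2.5}$$

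Let $u=\frac{a-1}{a+1}$ and $V=\sum_k\xi_k-\frac1{1+a}>0$. Since $\Gamma(1)=\frac{\mu^2}{1+a}+Vy^2$, we also have

$$\Sigma_2=\zeta-\tfrac12\sinh2\zeta+\operatorname{artanh}u-u\cosh^2\zeta-\tfrac12Vy^2.\tag{2.6}$$

We recall why (2.5) is an upper bound. In the Kac–Rice formula, the volume and the density of $g$ give the exponent $\frac12$, and the two scalar conditions give $-\frac12\Gamma(1)$. The Hessian is a shifted GOE matrix plus a perturbation of rank two. Its determinant gives the remaining terms, as in the proof of [10, Theorem 5].

So the conditional mean number of stationary points with $(E,r)$ in a compact set is at most $\exp N(\max\Sigma_2+o(1))$. For $E<E_{th}$ this holds with $z^2/2-\log z$ continued as the logarithmic potential of the semicircle law.

**Theorem 1.** *Choose $s_0$ uniformly in $\mathcal C$. Fix $E>E_{th}$ and $0<|r|<1$. Let $\mathcal N_\varepsilon$ count the stationary points $s$ with $|h(s)-E|<\varepsilon$ and $|s\cdot s_0-r|<\varepsilon$.*

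*i) If $\Sigma_2<0$, then $\mathcal N_\varepsilon=0$ w.h.p. for small $\varepsilon$.*

*ii) If $\Sigma_2>0$, then for each $\eta>0$ and all small $\varepsilon$, w.h.p.*

$$\left|N^{-1}\log\mathcal N_\varepsilon-\Sigma_2\right|\le\eta .$$

*iii) Statement ii) also holds for minima alone if $aG_0\chi<1$, and for saddles of index one alone if $aG_0\chi>1$.*

It suffices to prove such statements in the conditioned model (2.2), with failure probability $e^{-cN}$, uniformly for reference depths near $E_0$. Indeed, count by Kac–Rice the points of $\mathcal C$ at which a statement fails, and separate the determinant from the failure event by Cauchy–Schwarz. The mean square of the determinant has twice the exponent of its mean modulus [10]. The bad points therefore have mean number at most $e^{-cN/2+o(N)}\mathbb E|\mathcal C|$. Points deeper than $E_0$ by a fixed amount are also an exponentially small fraction. Markov's inequality and the concentration of $|\mathcal C|$ complete the reduction.

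This proves i) and the upper bound in ii). In Sects. 3–5 we assume $\Sigma_2>0$ and prove the lower bound. There we write $N$ for the dimension of $s_0^\perp$, which only rescales $F$ by $1+O(1/N)$.

## 3. The planted potential.

We first soften the conditions (2.3). For small $\delta>0$ let $\omega=1+\delta$, $U=\sum_k\lambda_kF_k$, and

$$L(x)=e^{-N\Gamma(1)/2}\left(\frac\omega\delta\right)^{\frac{N-1}2}\exp N\left[U(x)-\frac{|g(x)|^2}{2\delta}\right],\qquad Z=\int L(x)\,dx,\tag{3.1}$$

where $dx$ is the uniform probability measure. Since $U(x)$ and $g(x)$ are independent, $\mathbb EL(x)=1$.

Following the planting method (see [14]), let $\mathbb P_\delta$ be the law of $(x,Y)$ with density $L$. Given $x$, the disorder is still Gaussian. The mean of $F_k(x)$ becomes $\xi_k\lambda_k$, the covariance of $g(x)$ is multiplied by $\delta/\omega$, and nothing else changes. Thus $x$ solves (2.3) up to $O(\sqrt\delta)$.

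Planting displaces $Y$ by $O(\sqrt N)$ in Euclidean norm. Under both laws, therefore, $\mathcal M=\max_k\|Y_k\|_{op}/\sqrt N$ has bounded moments. It is at most a constant $C_0$, independent of $\delta$, except with exponentially small probability. This bounds the derivatives of $F$ and $h$ in operator norm.

The quantity $\mathbb E_\delta\log Z$ is the relative entropy of the planted disorder with respect to the original one. Define

$$2\Phi_\delta(t)=\Gamma(t)-\frac{\gamma(t)^2}{e_\delta(t)+\nu'(t)}+t-\frac{\nu(t)}\omega-\log\frac{e_\delta(t)}\omega,\qquad e_\delta(t)=\frac{\omega-\nu(t)}{1-t}.\tag{3.2}$$

Appendix A proves, without any ansatz, that

$$\limsup_{N\to\infty}\frac1N\,\mathbb E_\delta\log Z\le\sup_{0\le t<1}\Phi_\delta(t).\tag{3.3}$$

The variable $t$ is the overlap between two neighbours of $s_0$, measured orthogonally to $s_0$.

## 4. The sign of the potential.

We show that $\Phi_0\le0$ on $[0,1)$, and then restore $\delta$. Write $e=e_0$. This is an increasing polynomial with $e(0)=1$, $e(1)=a$ and $te-\nu=e-1$. Clearly $\Phi_0(0)=0$.

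**i) Reduction to $y\ge0$.** We have $\lambda_k=\frac{\mu k}{1+a}+y\left(1-\frac k{1+a}\right)$. At fixed $\mu$, the part of $2\Phi_0$ that is odd in $y$ equals

$$\frac{2\mu y}{1+a}\,\frac{e-1}{e+\nu'}\sum_k\nu_k\Big(1-\frac k{1+a}\Big)t^{k-1}.$$

The sum is the covariance, under $(\nu_k)$, of two decreasing functions of $k$, so it is nonnegative. Replacing $y$ by $|y|$ can thus only raise $\Phi_0$, and it leaves (2.6) unchanged. We assume $y\ge0$ in ii)–iv).

**ii) A comparison function.** For $0<G<1$ set $b=1-G^2$, $\ell_k=\lambda_k-kG$, and

$$\phi_G(t)=\sum_k\xi_k\ell_k^2t^k+bt+\log(1-bt),\qquad w=e(t)(1-bt)-1=te(t)G^2-\nu(t).$$

The sum equals $\Gamma-2Gt\gamma+G^2t(\nu+t\nu')$. Inserting $\gamma^2/(e+\nu')\ge2Gt\gamma-G^2t^2(e+\nu')$ in (3.2) gives $2\Phi_0\le\phi_G+w-\log(1+w)$. Choosing $G$ so that $w=0$, we get

$$2\Phi_0(t)\le\phi_{G(t)}(t),\qquad G(t)^2=\frac{\nu(t)}{t\,e(t)}.\tag{4.1}$$

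The coefficients of $t^{k-2}$ in $\nu(t)/t$ and in $e(t)$ are $\nu_k$ and $\sum_{j\ge k}\nu_j$. By log-concavity their ratio is nondecreasing in $k$. Hence $G(t)$ is nondecreasing, and $G(t)\le G(1)=a^{-1/2}$.

**iii) If $G_0\le G\le a^{-1/2}$, then $\phi_G\le0$ on $[0,1]$.** In this range $1/G+aG\le\mu$. Consequently

$$\phi_G(1)=\Gamma(1)-2G\mu+aG^2+1+2\log G\le\phi_{G_0}(1)=-2\Sigma_2<0,$$

and $\sum_k\nu_k\ell_k=\mu-(1+a)G\ge b/G$.

For $k\ge2$ put $d_k=\nu_k\max(\ell_k,0)^2-b^k$, with $\nu_k=0$ for $k>p$. Since $\sum_{k\ge2}b^k=b^2/G^2$, Jensen's inequality gives $\sum_kd_k\ge0$. As $d_k<0$ for $k>p$, some $d_j$ is positive. By log-concavity, the indices with $d_k>0$ form an interval.

Because $y\ge0$, the sequence $\ell_k=y+k(\chi-G)$ is either nonnegative or decreasing. So any $k$ with $\ell_k<0$ exceeds $j$. For these $k$, replace $\xi_k\ell_k^2t^k$ by $\xi_k\ell_k^2t^j$ in $\phi_G$, and call the result $\tilde\phi$. Then $\tilde\phi\ge\phi_G$ on $[0,1]$, $\tilde\phi(0)=0$ and $\tilde\phi(1)<0$.

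The series of $\tilde\phi'$ is $\sum_kd_kt^{k-1}$ with the coefficient $d_j$ possibly increased. Thus $\tilde\phi'(1)\ge0$, and the coefficients change sign at most twice. By Descartes' rule for power series, $\tilde\phi'$ has at most two zeros in $(0,1/b)$, counted with multiplicity.

If $\tilde\phi$ were positive somewhere in $(0,1)$, there would be $t_1<t_2<1$ with $\tilde\phi'(t_1)>0>\tilde\phi'(t_2)$. Since $\tilde\phi'(1)\ge0$ and $\tilde\phi'\to-\infty$ at $1/b$, this would give three zeros. The claim follows. With (4.1), it settles every $t$ for which $G(t)\ge G_0$.

**iv) The case $G(t_0)<G_0$.** Start from $(t_0,G(t_0))$ and increase $t$, keeping $bt^2$ constant. Then $dG/dt=b/(Gt)$, and differentiation gives

$$\frac d{dt}\phi_G(t)=\sum_k\nu_k\Big(\ell_k-\frac bG\Big)^2t^{k-1}+\frac{b^2}{G^2}\,\frac{(1-t)\,w}{1-bt}.\tag{4.2}$$

Along the path $bt$ decreases and $e$ increases. So $w$, which starts at zero, stays nonnegative, and $\phi_G(t)$ is nondecreasing.

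At $t=1$ the inequality $w\ge0$ reads $G\ge a^{-1/2}$. The path therefore meets $G=G_0$ at some $t_1\le1$, and by iii)

$$2\Phi_0(t_0)\le\phi_{G(t_0)}(t_0)\le\phi_{G_0}(t_1)\le0 .$$

**v) Positive $\delta$.** For $t\le1-\sqrt\delta$ we have $0\le e_\delta-e\le\sqrt\delta$, so $\Phi_\delta\le C\sqrt\delta$. For larger $t$,

$$2\Phi_\delta=\Gamma(1)-\frac{\mu^2}{e_\delta+a}-\log e_\delta+O(\sqrt\delta),\qquad e_\delta\ge a-O(\sqrt\delta).$$

Over $e_\delta\ge a$ the main term is largest at $e_\delta=G_0^{-2}$, where it equals $-2\Sigma_2<0$. Together with (3.3), this proves

$$\limsup_{N\to\infty}N^{-1}\mathbb E_\delta\log Z\le C\sqrt\delta .\tag{4.3}$$

## 5. The number of neighbours.

Constants in this section do not depend on $\delta$. We may assume $aG_0\chi\ne1$. Indeed $\chi$ is affine in $E$ and $1/G_0$ is strictly concave, so an arbitrarily small change of $E$ ensures this.

Let $D=\frac12aG_0^2-\log G_0$. Call $x$ *good* if, with $s=rs_0+\sqrt v\,x$:

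- $|U(x)-\Gamma(1)|\le\delta$, $|h(s)-E|\le\delta$, and the spherical gradient of $h$ at $s$ has norm at most $C\sqrt\delta$;
- the spherical Hessian of $F$ at $x$ is at most $-c$, and its determinant has modulus at least $e^{N(D-\delta)}$;
- the spherical Hessian of $h$ at $s$ has no eigenvalue in $[-c,c]$, and the index is the one stated in Theorem 1 iii).

Appendix B shows that the planted point is good w.h.p. Its conditional law given $Y$ is $L\,dx/Z$, and $\mathbb P_\delta(Z<e^{-N\delta})\le e^{-N\delta}$. Hence, w.h.p. under $\mathbb P_\delta$,

$$\int_{\rm good}L\,dx\ge\tfrac12e^{-N\delta},\qquad \mathcal M\le C_0.\tag{5.1}$$

Third derivatives are bounded. By the inverse function theorem, each good point lies within $C\sqrt\delta$ of a true stationary point of $h$, with the same index and Hessian gap at least $c/2$.

The good points attached to one stationary point lie in a cap of radius $C\sqrt\delta$ around one of them, $x_*$. Project both this cap and the vector $g$ on the tangent space at $x_*$. The resulting map has derivative within $C\sqrt\delta$ of the Hessian of $F$ at $x_*$. It is therefore injective, with Jacobian at least $e^{N(D-C\sqrt\delta)}$.

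The sphere has area $(2\pi e/N)^{N/2}e^{o(N)}$, so a change of variables gives

$$\int_{\rm cap}e^{-N|g|^2/2\delta}\,dx\le\delta^{N/2}\exp N\left(-\tfrac12-D+C\sqrt\delta\right).$$

By (3.1) and (2.5), one stationary point contributes at most $e^{-N(\Sigma_2-C\sqrt\delta)}$ to (5.1).

Let $\mathcal A$ be the event that $\mathcal M\le C_0$ and that there are at least $e^{N(\Sigma_2-C\sqrt\delta)}$ stationary points with the stated index, gap at least $c/2$, and depth and overlap within $C\sqrt\delta$ of $(E,r)$. We have shown that $\mathbb P_\delta(\mathcal A)\to1$. The entropy inequality

$$\mathbb P_\delta(\mathcal A)\log\frac1{\mathbb P(\mathcal A)}\le\mathbb E_\delta\log Z+\log2$$

and (4.3) give $\mathbb P(\mathcal A)\ge e^{-CN\sqrt\delta}$ for the original disorder.

We raise this probability by concentration, as is done for ground states in [10,13]. The Gaussian inequality $\mathbb P(\mathcal A)\,\mathbb P(\operatorname{dist}(Y,\mathcal A)>d)\le e^{-d^2/4}$ shows that $Y$ is within $C\delta^{1/4}\sqrt N$ of $\mathcal A$, except with exponentially small probability.

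Such a displacement changes $h$ and its first three derivatives by $O(\delta^{1/4})$. So does a change of the reference depth by at most $\delta$. The stationary points counted in $\mathcal A$ have a fixed Hessian gap, hence a fixed mutual separation. For small $\delta$ they all survive, move by $O(\delta^{1/4})$, keep their index and remain distinct. Taking $\delta$ small proves Theorem 1. ∎

The argument also applies with $F$ in place of $h$. Consider any finite mixture with at least two degrees, all at least $2$, whose weights $\nu_k$ are log-concave without internal zeros. Its local maxima with value $f$ and radial derivative $\mu>2\sqrt a$ have quenched complexity (2.5) whenever that expression is positive.

## 6. Dependence on the temperature.

We use the usual TAP description of the states [1,2]. A state has magnetization $\sqrt{Nq}\,s$, where $s$ is a minimum of $H$. For $T_c<T<T_d$, the equilibrium states are those whose depth $E_0\in(E_{th},E_{gs})$ is fixed by

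$$z_0^2=(p-1)(1-q_{EA}),\qquad \tfrac p2\,q_{EA}^{p-2}(1-q_{EA})=T^2,\qquad q_{EA}>q_d=\frac{p-2}{p-1}.$$

With $\tau=1-T/T_d$, expansion around $q_d$ gives

$$\zeta_0^2\sim\frac{p-2}{p-1}\,\tau,\qquad q_{EA}-q_d\sim\frac{2\zeta_0}{p-1}.\tag{6.1}$$

Let $r_N^\star$ be the largest value of $s\cdot s_0$ over the other points of $\mathcal C$. Let $\bar r_N$ be its largest value over all other minima.

**Theorem 2.** *Let $p\ge3$ and $T_c<T<T_d$.*

*i) In probability $r_N^\star\to r^\star$, the unique zero in $(0,1)$ of*

$$\Sigma_e(r)=\Sigma(E_0)+\frac12\log\frac{1-r^2}{1-r^{2p-2}}+\frac{E_0^2\,(r^p-r^{2p-2})}{1-r^{2p-2}+(p-1)r^{p-2}(1-r^2)}.\tag{6.2}$$

*There are exponentially many equilibrium states near every $r\in(0,r^\star)$, so $q^\star=q_{EA}r^\star$.*

*ii) As $\tau\to0$,*

$$q_d-q^\star\sim q_d\left[\frac{720\,\tau}{p^2(p-1)(p-2)}\right]^{1/4}.\tag{6.3}$$

*iii) There are numbers $r^\star<r_-\le r_+<1$ such that $r_-\le\bar r_N\le r_+$ w.h.p. As $\tau\to0$,*

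$$1-r_+\sim4\sqrt{\frac\tau{(p-1)(p-2)}},\qquad 1-r_-\sim(2+2\sqrt2)\sqrt{\frac\tau{(p-1)(p-2)}}.\tag{6.4}$$

*Proof.* The Hessian at $s_0$ is a shifted GOE matrix with a gap. So a fixed neighbourhood of $s_0$ contains no other stationary point. Depths are bounded, and we may therefore work on compact sets of $(E,r)$.

i) Introduce

$$W=1-r^{2p-2}+(p-1)vr^{p-2},\qquad J=\frac{r^p-r^{2p-2}}W,$$

$$l=\frac12\log\frac{1-r^{2p-2}}{v},\qquad \rho=\frac{1-r^{2p-2}}{(p-1)vr^{p-2}}=\frac{\sinh((p-1)\log r)}{(p-1)\sinh(\log r)}.$$

Substitution shows that (2.4) is solved by

$$y=y_e-\frac{(E_0-E)r^p}{V\sqrt A},\qquad \chi=\chi_e+\frac{y_e-y}{1+a},\qquad (y_e,\chi_e)=\frac{E\sqrt A}W\left(1-r^{p-2},\,r^{p-2}\right).\tag{6.5}$$

At $E=E_0$ this gives $\Gamma(1)=E_0^2(1-2J)$. Hence $\Sigma_2(E_0,r|E_0)=\Sigma(E_0)-l+E_0^2J=\Sigma_e(r)$.

The function $\rho$ decreases from $\infty$ to $1$ on $(0,1)$. Therefore

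$$aG_0\chi_e=\frac{1+z^2}{1+\rho}<1,\tag{6.6}$$

and at depths near $E_0$ Theorem 1 counts minima.

Differentiation gives

$$J'=\frac{p\,r^{p-1}\left[1-(p-1)r^{2p-4}+(p-2)r^{2p-2}\right]}{W^2}=\frac p{p-1}\,\frac\rho{(1+\rho)^2}\,l'.$$

Using $J(1)=\frac{p-2}{4(p-1)}$, we obtain

$$\Sigma_e(r)=\zeta_0-\tfrac12\sinh2\zeta_0+\int_r^1l'\left[\Big(\frac{\rho-1}{\rho+1}\Big)^2\cosh^2\zeta_0-\sinh^2\zeta_0\right]dr'.\tag{6.7}$$

Here $l'>0$, and the bracket changes sign once. So $\Sigma_e$ starts at $\Sigma(E_0)>0$, decreases, and then increases to a negative limit. It has exactly one zero $r^\star$, where it changes sign.

Next, $\Sigma_2$ is concave in $E\ge E_{th}$. Since $J\le J(1)$,

$$\partial_E\Sigma_2\big|_{E=E_0}=z_0\sqrt{\tfrac p{p-1}}-E_0(1-J)\le E_0\left[\frac p{2(p-1)}-\frac{3p-2}{4(p-1)}\right]<0.\tag{6.8}$$

For $r>r^\star$ it follows that $\Sigma_2<0$ at all $E\ge E_0$. For $r<r^\star$ we have $\Sigma_2>0$ at $E$ slightly above $E_0$. Theorem 1 now gives i).

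ii) Near $r=1$ we have $l'\to(p-2)/2$ and $\rho-1\sim p(p-2)(1-r)^2/6$. Setting $1-r=c\sqrt{\zeta_0}$ in (6.7),

$$\Sigma_e=\frac{p-2}2\,\zeta_0^{5/2}\left[\frac{p^2(p-2)^2}{720}c^5-c+o(1)\right].$$

The sign changes at $c^4=720/(p(p-2))^2$. With (6.1) this is (6.3).

iii) By (6.6) and (6.8), minima slightly shallower than $E_0$ exist at overlaps slightly above $r^\star$. This gives $r_->r^\star$ at every temperature.

The variable $u$ decreases with $r$, and as $r\to1$ and $\zeta\to0$,

$$u\sim\tfrac{p-2}2(1-r),\qquad V\sim u/6,\qquad y_e\sim2u,\qquad \sqrt A\asymp u .$$

When $u$ and $\zeta$ are $O(\zeta_0)$, formula (2.6) becomes

$$\Sigma_2=\tfrac13(u-2\zeta)(u+\zeta)^2-\tfrac12Vy^2+O(\zeta_0^5).\tag{6.9}$$

Suppose $E\ge E_{th}$, $u\le2\zeta_0$ and $\Sigma_2\ge0$. Then (2.6) forces $\zeta=O(u)$ and $y=O(u)$. By (6.5), $E-E_0=O(u^3)$, so $\zeta\sim\zeta_0$. Now (6.9) requires $u\ge(2-o(1))\zeta_0$. Depths just below $E_{th}$ are covered by continuity, and there are no shallower minima. This gives $r_+$.

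Conversely, take $u=\kappa\zeta_0$, and choose $E$ so that $y=y_e-2\kappa'\zeta_0$ with $0<\kappa'<1$. Again $E-E_0=O(\zeta_0^3)$. From (6.5), (6.6) and (6.9),

$$aG_0\chi=1-(1-\kappa')\zeta_0+o(\zeta_0),\qquad \Sigma_2=\frac{\zeta_0^3}3\left[\kappa^3-3\kappa-2-\kappa(\kappa-\kappa')^2+o(1)\right].$$

As $\kappa'\to1$ the bracket tends to $2(\kappa^2-2\kappa-1)$, which is positive for $\kappa>1+\sqrt2$. Theorem 1 iii) then supplies minima, and this gives $r_-$. ∎

For $p=3$, (6.3) reads $q_d-q^\star\sim(5\tau/2)^{1/4}$. The exponent is close to the first of the two fits in [3]. The numerical values need not agree, because in [3] $q^\star$ is an overlap imposed between configurations, while here it is the overlap between the states themselves.

If the states were independent uniform points, the nearest one would satisfy $\Sigma+\frac12\log(1-r^2)=0$. The additional terms in (6.2) are positive, so

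$$r^\star>\sqrt{1-e^{-2\Sigma(E_0)}}.$$

The correlation among equilibrium states, inferred in [3] from the limit $T\to T_d$, thus holds throughout $T_c<T<T_d$.

## 7. Open questions.

Near $T_d$ an equilibrium state has neighbours on two separate scales. Metastable states begin at $1-r\asymp\tau^{1/2}$, and equilibrium states only at $1-r\asymp\tau^{1/4}$. This is consistent with the proposal of [3] that the system visits nearby metastable states before it reaches another equilibrium state. We have not shown which saddles connect these minima, and we prove nothing about the dynamics.

The exponent of $1-\bar r_N$ is exact, but (6.4) fixes its amplitude only within a factor $(1+\sqrt2)/2$. Between the two bounds, minima may occur as a rare subfamily of the stationary points. Counting them requires large deviations of the isolated eigenvalue, of the kind studied in [6].

The lower bound also leaves out saddles of extensive index, since Sect. 5 uses a gap in the Hessian.

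## Appendix A.

We prove (3.3). Here $\delta$ is fixed and constants may depend on it. Expectations refer to the planted law unless stated otherwise.

For any pair of vectors $\psi=(\psi_1,\psi_2)=(x,\pi)$ define $S(\psi)=(S_k(\psi))_k$ and $\mathcal E$ by

$$S_k(\psi)=\sqrt{\xi_k}\Big[\lambda_kx^{\otimes k}+\sum_{j=1}^kx^{\otimes(j-1)}\otimes\pi\otimes x^{\otimes(k-j)}\Big],\qquad \mathcal E(\psi)=\frac{Y\cdot S(\psi)}{\sqrt N}=U(x)+\pi\cdot\nabla F(x).$$

If $R_{ij}=\psi_i\cdot\psi_j'$, then $S(\psi)\cdot S(\psi')=K(R)$, where

$$K(R)=\Gamma(R_{11})+\gamma(R_{11})(R_{12}+R_{21})+\nu'(R_{11})R_{12}R_{21}+\nu(R_{11})R_{22}.$$

To a point $x$ of the sphere we attach $\pi=-g(x)/\delta$. Then $\nabla_Y\log L=\sqrt N\,S(\psi)$. At the planted point, $|\pi|^2\to1/(\delta\omega)$ and $x\cdot\nabla F\to\mu$.

**i) Concentration of the overlaps.** We add weak Gaussian side information, as in [15,16]. Observe $\Xi=\sqrt\varsigma\,\psi+\Xi_0$, with $\Xi_0$ standard Gaussian in $\mathbb R^{2N}$. Put

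$$L'=L\exp\left(\sqrt\varsigma\,\Xi\cdot\psi-\varsigma|\psi|^2/2\right),\qquad Z'=\int L'dx .$$

The conditional law of $x$ given $(Y,\Xi)$ is $L'dx/Z'$; we denote its average by $\langle\cdot\rangle$. Monotonicity of relative entropy gives $\mathbb E\log Z\le\mathbb E\log Z'$.

The conditional covariance $\mathsf C$ of $\psi$ obeys the standard identity $\frac d{d\varsigma}\mathbb E\operatorname{Tr}\mathsf C=-\mathbb E\operatorname{Tr}\mathsf C^2$. We can therefore choose $\varsigma\le\sqrt N$ with $\mathbb E\operatorname{Tr}\mathsf C^2=O(N^{-1/2})$. Write

$$\bar\psi=\langle\psi\rangle=(m,\hat m),\qquad Q=(\bar\psi_i\cdot\bar\psi_j)=\begin{pmatrix}t&B\\B&\hat t\end{pmatrix}.$$

Let $\psi^1,\psi^2,\dots$ be independent samples from $\langle\cdot\rangle$. Then both $\psi_i^1\cdot\psi_j^2$ and $\psi_i^1\cdot\bar\psi_j$ equal $Q_{ij}+o(1)$ in probability. Each sample, together with $(Y,\Xi)$, has the planted law.

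The perturbation is small. Uniformly in $x$, the function $\log(L'/L)$ and its $x$-gradient are $O(N^{3/4})$, and its $Y$-gradient is $O(N^{1/4})$. The implied constants are polynomial in $\mathcal M$ and $|\Xi|/\sqrt N$, which have bounded moments. This also provides the uniform integrability used below.

**ii) Equations for the overlaps.** Write $X\simeq X'$ if $\mathbb E[(X-X')\varphi(Q)]\to0$ for every bounded smooth $\varphi$ with bounded derivative.

With $n$ samples, the joint density is $Z'^{\,1-n}\prod_\alpha L'(x^\alpha)$. For the tensors $\Theta(\psi^1,\dots,\psi^n)$ used below, Gaussian integration by parts gives

$$\frac{Y\cdot\Theta}{\sqrt N}\simeq\Big[\sum_{\alpha=1}^nS(\psi^\alpha)-(n-1)S(\psi^{n+1})\Big]\cdot\Theta+\frac{\operatorname{div}_Y\Theta}{\sqrt N}.\tag{A.1}$$

To include the factor $\varphi(Q)$, first replace $Q$ by the overlap matrix of two further samples. Each of them adds a term $(S-\langle S\rangle)\cdot\Theta$, which tends to zero by i). The derivative of $\varphi$ contributes $O(1/N)$.

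Define

$$\Lambda_{ij}=\frac{\partial K}{\partial R_{ij}}(Q),\qquad M=\begin{pmatrix}1&0\\0&-1/\omega\end{pmatrix}-Q .$$

In particular $\Lambda_{12}=\Lambda_{21}=\gamma+\nu'B$ and $\Lambda_{22}=\nu$, all evaluated at $t$.

Take $n=2$. Let $w$ be the projection of $\psi^2_j$ orthogonal to $x^1$. Let $\Theta$ be the derivative of $S$ at $\psi^1$, with respect to its $i$-th argument, in the direction $w$. We need $(i,j)=(2,1),(2,2),(1,1)$. The right side of (A.1) has three parts:

- Sample 1 gives $Q_{2j}$ if $i=2$, and $\mu Q_{2j}$ if $i=1$.
- Sample 2 minus sample 3 gives $[\Lambda(\operatorname{diag}(1,\frac1{\delta\omega})-Q)]_{ij}$.
- The divergence gives $-\nu(t)/\delta$ for $(2,2)$. It is zero for $(2,1)$, where $\Theta$ does not depend on $Y$. It is also zero for $(1,1)$, where it pairs tensors having two slots orthogonal to $x^1$ with tensors having one.

Since $\frac1{\delta\omega}-\frac1\delta=-\frac1\omega$, the last two parts add up to $(\Lambda M)_{ij}$.

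For $i=2$ the left side is $w\cdot\nabla F(x^1)=-\delta\,w\cdot\pi^1\simeq-\delta Q_{2j}$. For $i=j=1$ it is $w\cdot\partial_1\mathcal E(\psi^1)$, and differentiating (3.1) gives

$$N^{-1}w\cdot\nabla_x\log L(x^1)=w\cdot\partial_1\mathcal E(\psi^1)-\big(x^1\cdot\nabla F(x^1)\big)\,w\cdot\pi^1 .$$

Integration by parts on the sphere gives $\langle w\cdot\nabla_x\log L'(x^1)\rangle=(N-1)t$. So this left side is $\simeq t+\mu B$.

It follows that every subsequential limit law of $Q$ is supported on solutions of

$$(\Lambda M)_{21}=-\omega B,\qquad(\Lambda M)_{22}=-\omega\hat t,\qquad(\Lambda M)_{11}=t.\tag{A.2}$$

At $t=1$ the first equation gives $B=0$, and the third then fails. As $Q$ is bounded w.h.p., compactness gives $t\le1-c$ w.h.p. for some $c>0$.

Put $P=\hat t+B^2/(1-t)$. Equations (A.2) imply

$$B=-\frac\gamma{e_\delta+\nu'},\qquad(\omega-\nu)P=\frac\nu\omega,\qquad\operatorname{Tr}\Lambda M=t-\omega\hat t.\tag{A.3}$$

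Finally apply (A.1) with $n=p$. Take for $\Theta$ the expression $S$ with the vectors of sample $\alpha$ placed in the $\alpha$-th tensor slot, so that $\langle\Theta\rangle=S(\bar\psi)$. Pairing with the extra sample gives $K(Q)$. Pairing with sample $\alpha$ replaces $Q$, in slot $\alpha$ only, by the self-overlap $\operatorname{diag}(1,\frac1{\delta\omega})$. The pairing is affine in each slot, so these changes add up to the derivative of $K$. The divergence again gives $-\nu/\delta$. Thus

$$\mathcal E(\bar\psi)\simeq K(Q)+\operatorname{Tr}\Lambda M.\tag{A.4}$$

**iii) A bound on $Z'$.** We adapt Subag's use of many orthogonal samples around their barycentre [17].

Fix a large $n$ and a deterministic pair $\psi=(m,\hat m)$ with $|m|^2\le1-c$ and $|\hat m|\le C$. Define $Q,\Lambda,M,P$ from this pair as above. Let $\mathcal B$ be the set of $n$-tuples of unit vectors for which the differences $d^\alpha=x^\alpha-m$ have scalar products of modulus at most $n^{-2}$ with $m$, with $\hat m$ and with each other.

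Put $\theta=-B/(1-t)$, and let $\tilde\pi^\alpha$ be the projection of $\hat m+\theta d^\alpha$ orthogonal to $x^\alpha$. The projection changes this vector by $O(n^{-2})$, and $|\tilde\pi^\alpha|^2=P+O(n^{-2})$. Completing the square,

$$U(x^\alpha)-\frac{|g(x^\alpha)|^2}{2\delta}=\mathcal E(x^\alpha,\tilde\pi^\alpha)+\frac\delta2|\tilde\pi^\alpha|^2-\frac{|g(x^\alpha)+\delta\tilde\pi^\alpha|^2}{2\delta}.\tag{A.5}$$

Define a remainder $T^\alpha$ by

$$S(x^\alpha,\tilde\pi^\alpha)=S(\psi)+dS(\psi)[d^\alpha,\theta d^\alpha]+T^\alpha .$$

Up to $O(n^{-2})$, the three terms contain $d^\alpha$ in zero, one and at least two slots. To that accuracy they are orthogonal, and so are the $T^\alpha$ for different $\alpha$. The squared norms of the left side and of the first two terms are, in order,

$$\Gamma(1)+P,\qquad K(Q),\qquad K_1:=(1-t)\,(1,\theta)\Lambda(1,\theta)^{\mathsf T}=\operatorname{Tr}\Lambda M+\nu\,(P+1/\omega).$$

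Hence $|\sum_\alpha T^\alpha|^2=n[\Gamma(1)+P-K-K_1]+O(1)$. Also $|\sum_\alpha d^\alpha|=O(\sqrt n)$. On $\{\mathcal M\le C_0\}$ the linear terms therefore contribute only $O(\sqrt n)$ to the sum of (A.5) over $\alpha$.

Consider

$$I(\psi)=\int_{\mathcal B}\exp\Big[\sqrt N\,Y\cdot\sum_\alpha T^\alpha-\frac N{2\delta}\sum_\alpha|g(x^\alpha)+\delta\tilde\pi^\alpha|^2\Big]\prod_\alpha dx^\alpha .$$

We bound its mean under the *original* law, using

$$\mathbb E\,e^{\mathsf v\cdot Y-|\mathsf AY+\mathsf b|^2/2}\le e^{|\mathsf v|^2/2}\det(1+\mathsf A\mathsf A^{\mathsf T})^{-1/2}.$$

Along $N-n$ orthonormal directions orthogonal to all the $x^\alpha$, the components of $(\sqrt Ng(x^\alpha))_\alpha$ are independent Gaussian vectors. Each has covariance matrix $(\nu(x^\alpha\cdot x^{\alpha'}))$, whose eigenvalues are at least $1-\nu(t)-O(1/n)$.

Moreover each $x^\alpha$ lies in a ball of radius $\sqrt{1-t+2n^{-2}}$ around $m$. The part of the sphere inside a ball of radius $\varrho$ has measure at most $\varrho^{N-1}$. Altogether, for large $N$,

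$$\frac{\log\mathbb EI}{nN}\le\frac12\left[\Gamma(1)+P-K-K_1+\log(1-t)-\log\frac{\omega-\nu}\delta\right]+O(1/n).$$

Take a net of pairs $\psi$ with mesh $n^{-3}$ and at most $e^{CN\log n}$ points. By Markov's inequality, $I\le e^{N\sqrt n}\,\mathbb EI$ on the whole net, except with probability $e^{-N(\sqrt n-C\log n)}$. Under the original law $\mathbb EZ^2\le e^{CN}$. By Cauchy–Schwarz, for large $n$ the exceptional event is negligible under the planted law too.

Choose the net point nearest to $\bar\psi$. By i), w.h.p. $n$ samples fall in $\mathcal B$ with conditional probability at least $1/2$. So $Z'^{\,n}\le e^{o(N)}\int_{\mathcal B}\prod_\alpha L(x^\alpha)dx^\alpha$. With (A.5) and (3.1), this gives w.h.p.

$$\frac{\log Z'}N\le\mathcal E(\bar\psi)+\frac12\left[\omega P-K-K_1-\log\frac{e_\delta}\omega\right]+O(n^{-1/2}).\tag{A.6}$$

**iv) Conclusion.** Pass to a subsequence that attains the upper limit in (3.3) and along which $Q$ converges in law. By (A.3), $K_1=\operatorname{Tr}\Lambda M+\omega P$ in the limit. Take expectations in (A.6), use (A.4), and let $n\to\infty$. The resulting bound is the mean of

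$$\frac12\left[K(Q)+t-\omega\hat t-\log\frac{e_\delta}\omega\right].$$

Here $K(Q)=\Gamma+2\gamma B+\nu'B^2+\nu\hat t$, and (A.3) gives $(\omega-\nu)\hat t=\nu/\omega-e_\delta B^2$. Substituting the value of $B$ turns the expression into $\Phi_\delta(t)$. This proves (3.3).

## Appendix B.

We check that the planted point is good. The conditions on $U$, on $h$ and on the gradient follow from the description of $\mathbb P_\delta$ in Sect. 3.

The spherical Hessian of $F$ at $x$ is $\sqrt a\,\mathbb G-\sum_kkF_k(x)$, where $\mathbb G$ is a GOE matrix with limiting spectrum $[-2,2]$. This matrix is independent of the values $F_k(x)$ and of their tangential gradients $g_k(x)$, so planting does not affect it. Since $\mu>2\sqrt a$, the matrix $\mu-\sqrt a\,\mathbb G$ has a gap w.h.p. Its normalized log-determinant tends to $D$, and the normalized trace of its inverse tends to $G_0$.

For the Hessian of $h$, put $r=\cos\vartheta$. The operator $r\sqrt v\,\partial_\vartheta$ multiplies the term of degree $k$ in (2.2) by $k-pv$, including the term $k=0$. Under $(\nu_k)$, the variable $k-1$ is binomial with parameters $(p-1,v)$, conditioned to be positive. Its variance is

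$$\Delta=a\,[1+(p-2)v-a]>0 .$$

At the planted point, $\sum_kk^2F_k\to(1+a)\mu+\chi\Delta$. Up to $O(\sqrt\delta)$, minus the Hessian of $h$ then has the following blocks:

- along the slice, $\frac{\sqrt A}v(\mu-\sqrt a\,\mathbb G)$;
- along the meridian, $\frac{\sqrt A}{r^2v}\left[\mu(2+(p-2)v)-\sum_kk^2F_k\right]\to\frac{\sqrt A\,\Delta}{r^2v}\left(\frac\mu a-\chi\right)$;
- between the two, $-\frac{\sqrt A}{rv}\sum_kkg_k$.

The vector $\sum_kkg_k$ is an isotropic Gaussian, independent of $\mathbb G$, with squared norm $\Delta+O(\delta)$. The Schur complement of the first block is therefore, up to $O(\sqrt\delta)$,

$$\frac{\sqrt A\,\Delta}{r^2v}\Big(\frac\mu a-\chi-G_0\Big)=\frac{\sqrt A\,\Delta}{r^2v\,aG_0}\,(1-aG_0\chi).$$

If $aG_0\chi\ne1$, the full Hessian has a gap independent of $\delta$, for small $\delta$. The index is zero for $aG_0\chi<1$ and one for $aG_0\chi>1$.
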